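# The Maxwell–Schrödinger equations for point charges from non-relativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons of charge $N^{-1/2}$, minimally coupled to the quantized electromagnetic field with ultraviolet cutoff $\Lambda$. We prove that, as $N,\Lambda\to\infty$ with $\Lambda=o(N)$, the dynamics converges on every bounded time interval to the Maxwell–Schrödinger system without cutoff. The data may be large, the rate is explicit, and convergence holds in an energy distance that controls all reduced density matrices of the particles. For product initial states, the condition $\Lambda=o(N)$ is also necessary for convergence in this distance. The previous estimate allowed only $\Lambda\lesssim(\log N)^{1/4}$.

## 1. Introduction and results

### The model

Let $\mathbb P(k)=1-k\otimes k/|k|^2$. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=\mathbb PL^2(\mathbb R^3;\mathbb C^3)$, with vacuum $\Omega$ and $[b_i(k),b_j^*(k')]=\mathbb P_{ij}(k)\delta(k-k')$. Write $H_f=\int|k|\,b^*(k)\cdot b(k)\,dk$ and $\phi(f)=b(f)+b^*(f)$.

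Fix an even function $\chi$ with $1_{|k|\le1/2}\le\chi\le1_{|k|\le1}$, and let $N,\Lambda\ge2$. The vector potential, including the charge, is $a=a^-+a^+$, where $a^+=(a^-)^*$ and
$$a^-(x)=\frac{1}{\sqrt N(2\pi)^{3/2}}\int\frac{\chi(k/\Lambda)}{\sqrt{2|k|}}e^{ikx}b(k)\,dk .$$
Put $p=-i\nabla$, $\mathcal T=\sum_jp_j^2$ and $v(x)=1/(4\pi|x|)$. The spinless Pauli–Fierz Hamiltonian on $L^2_{\rm sym}(\mathbb R^{3N})\otimes\mathcal F$ is
$$H=\sum_{j=1}^N(p_j-a(x_j))^2+\frac1N\sum_{i<j}v(x_i-x_j)+H_f .$$
It is self-adjoint on $\mathcal D=D(\mathcal T+H_f)$ [H, HH].

The Maxwell–Schrödinger system in Coulomb gauge is
$$i\dot\psi=h\psi,\qquad \ddot A-\Delta A=\mathbb PJ,\qquad \operatorname{div}A=0,\tag{MS}$$
where $h=(p-A)^2+U$, $U=v*|\psi|^2$ and $J=2\operatorname{Re}\big(\bar\psi(p-A)\psi\big)$. It contains no cutoff. We fix data
$$\psi_0\in H^3,\quad\|\psi_0\|_2=1,\qquad A_0\in H^3,\qquad \dot A_0\in H^2\cap\dot H^{-1/2},$$
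with $A_0,\dot A_0$ real and divergence free. By [NW, Theorems 1.1 and 1.2], there is a unique global solution, and $(\psi,A,\dot A)$ is continuous in time with values in $H^3\times H^3\times H^2$.

Set $\alpha_t=(|k|/2)^{1/2}\hat A_t+i(2|k|)^{-1/2}\partial_t\hat A_t$. Then
$$i\dot\alpha=|k|\alpha-g[J],\qquad g[J]:=(2|k|)^{-1/2}\mathbb P\hat J. \tag{1.1}$$
Since $J\in L^1\cap L^2$, the functions $\alpha$, $|k|^{3/2}\alpha$, $\dot\alpha$ and $|k|^{-1/2}\dot\alpha$ are continuous with values in $\mathfrak h$. Define the Weyl operator $W_t=\exp\big(\sqrt N(b^*(\alpha_t)-b(\alpha_t))\big)$. The basic initial state is
$$\Psi_0=\psi_0^{\otimes N}\otimes W_0\Omega. \tag{1.2}$$

### Previous results

Without a cutoff, this mean-field limit is known for scalar fields with linear coupling. The Fröhlich model is treated in [LMS, L1] and the renormalized Nelson model in [AF, FLLM].

For the electromagnetic field, Leopold and Pickl [LP] derived the *cutoff* version of (MS). For the state (1.2), their trace-norm error is $N^{-1/2}\Lambda^2e^{C_t\Lambda^4}$. This tends to zero only if $\Lambda\lesssim(\log N)^{1/4}$. Later work treats soft photons [FL], fermions [L2] and the Newton–Maxwell limit [AFH, JL], always for extended charges and with cutoff-dependent estimates. To my knowledge, no estimate with a growth rate independent of $\Lambda$ was known.

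### New results

For normalized $\Psi_0\in\mathcal D$, let $\Psi_t=e^{-itH}\Psi_0$ and $\Phi_t=W_t^*\Psi_t$. Put
$$P=|\psi_t\rangle\langle\psi_t|,\quad Q=1-P,\quad E=\frac{H_f}N,\quad\lambda=\frac\Lambda N,\quad \eta=\frac1{\Lambda^2}+\frac{\log\Lambda}N+\frac{\Lambda^2}{N^2}.$$
We measure the distance to the classical solution by
$$\beta(t)=\langle\Phi_t,\mathcal M\Phi_t\rangle,\qquad \mathcal M=Q_1+E+(1+E)^{-1}Q_1p_1^2Q_1 .$$
The three terms are the depletion of the condensate, the energy of the field fluctuations, and the kinetic energy outside the condensate. The weight $(1+E)^{-1}$ is at least $1/2$ except on an event of probability at most $\beta$. For the $m$-particle density matrices $\gamma_t^{(m)}$ of $\Psi_t$ and for the field, one has the standard bounds
$$\operatorname{Tr}\big|\gamma^{(m)}_t-P^{\otimes m}\big|\le2\sqrt{m\beta(t)},\qquad \int|k|\,\big\|(N^{-1/2}b(k)-\alpha_t(k))\Psi_t\big\|^2dk\le\beta(t).$$

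**Theorem 1 (removal of the cutoff).** For every $T>0$ there are $\lambda_0,C>0$, depending only on $T$ and the classical data, such that for $2\le\Lambda\le\lambda_0N$,
$$\sup_{0\le t\le T}\beta(t)\le C\Big(\tilde\beta_0+\frac1{\Lambda^2}+\frac{\log\Lambda}N+\frac{\Lambda^2}{N^2}\Big).$$
Here $\tilde\beta_0=\langle\Phi_0,(Q_1(1+p_1^2)Q_1+E+E^2)\Phi_0\rangle$, which vanishes for the state (1.2).

**Theorem 2 (sharpness).** Let $\Psi_0$ be the state (1.2). For every $T>0$ there are $c,\sigma,M>0$ such that, for all $\Lambda\ge M\sqrt N$ and all $t\in[0,T]$,
$$\beta(t)+\beta(t+\sigma\Lambda^{-2})\ge\frac{c\lambda^2}{1+\lambda}.$$

Combining Theorem 1 with the time integral of Theorem 2 gives the following.

**Corollary.** Let $\Lambda=\Lambda_N\to\infty$, let $T>0$, and let $\Psi_0$ be the state (1.2). Then
$$\sup_{[0,T]}\beta\to0\iff\int_0^T\beta\,dt\to0\iff\Lambda_N=o(N).$$

In our units the classical radius of a charge is $1/(2\pi N)$. The condition therefore says that the cutoff length is large compared with this radius. For $\sqrt{N\log N}\ll\Lambda\le\lambda_0N$, the time average of $\beta$ is exactly of order $\Lambda^2/N^2$. For $\Lambda=\sqrt N$, the trace-norm error is $O(\sqrt{\log N/N})$, which is the fixed-cutoff rate of [LP] up to the logarithm.

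The necessity statement concerns $\beta$. We do not decide whether trace-norm convergence alone survives for $\Lambda\gtrsim N$.

### Method

As in [L1], which follows [LNS], we apply Gronwall's lemma to the energy of the fluctuations. The new obstacle is the term $a^2$. Its vacuum energy is of order $\Lambda^2$, which can far exceed the physical energy $O(N)$. Subtracting it destroys the positivity of the kinetic energy.

Proposition 4 restores stability by splitting the field at a frequency that depends on the field energy. The low modes stay in the covariant derivative. The high modes are controlled by a magnetic Hardy inequality and by positivity of a spatial average of $a^2$. We then glue the resulting estimates by localizing in $H_f$.

Constants may depend on $T$ and the classical data, but never on $N$ or $\Lambda$. We write $A_\Lambda=\chi(p/\Lambda)A$, so that $W_t^*aW_t=a+A_\Lambda$. In Sections 2–4 we assume $\lambda\le1$, so $c/N\le\eta\le C$.

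## 2. Estimates uniform in the cutoff

Let $\mathcal K$ be the tensor product of $\mathcal F$ with an auxiliary Hilbert space, which will describe the other particles. A vector has **level** $\ell\ge1$ if it lies in the range of $1(E\le\ell)$. We have
$$[a_i^-(x),a_j^+(y)]=\Gamma_{ij}(x-y),\qquad\Gamma(x)=\frac1{(2\pi)^3N}\int\frac{\chi(k/\Lambda)^2}{2|k|}\mathbb P(k)e^{ikx}dk .$$
Set $q=a^-\cdot a^-$ and $z=\operatorname{tr}\Gamma(0)\le C\Lambda^2/N$. Then
$${:}a^2{:}\;=a^2-z=2a^+\cdot a^-+q+q^*.$$
A subscript $S$ restricts the modes to $S$, which is either the ball $\{|k|\le\Lambda\}$ or a shell $\{K<|k|\le\Lambda\}$.

Scaling and Newton's theorem give
$$\int\frac{dk}{|k|^2|s-k|^2}=\frac C{|s|},\quad\int_{|k|\le\Lambda}\frac{dk}{|k||s-k|}\le C\Lambda,\quad\int_{|k|\le\Lambda}\frac{dk}{|k|^2|s-k|}\le C\Big(1+\log_+\frac\Lambda{|s|}\Big).\tag{2.1}$$
The first two imply
$$\sup_s\iint_{|k|,|k'|\le\Lambda}\frac{dk\,dk'}{|k|^2|k'||s-k-k'|^2}\le C\Lambda.\tag{2.2}$$

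For fixed $y,i,j$, write
$$a^-_{S,i}(x+y)=\int|s|^{-1}e^{isx}c_1(s)\,ds,\qquad a^-_{S,i}(x)a^-_{S,j}(x+y)=\int|s|^{-1/2}e^{isx}c_2(s)\,ds.$$
Then, for $\xi\in\mathcal K$,
$$\int\|c_m(s)\xi\|^2ds\le C\|E_S^{m/2}\xi\|^2,\qquad m=1,2.\tag{2.3}$$
For $m=1$ this is immediate. For $m=2$, Cauchy–Schwarz and (2.1) give
$$\|c_2(s)\xi\|^2\le\frac C{N^2}\int_{k,\,s-k\in S}|k||s-k|\,\|b_i(k)b_j(s-k)\xi\|^2dk,$$
and we integrate in $s$.

Sobolev's inequality for $\mathcal K$-valued functions now yields
$$\|a^-(\cdot)\xi\|_{L^6}\le C\|E^{1/2}\xi\|,\qquad\sup_y\|a_i^-(\cdot)a_j^-(\cdot+y)\xi\|_{L^3}\le C\|E\xi\|.\tag{2.4}$$
The first bound and the commutation relations imply
$$\big\|\big({\textstyle\int}F\cdot a\big)\xi\big\|\le C\|F\|_{L^1\cap L^2}\big(\|E^{1/2}\xi\|+N^{-1/2}\|\xi\|\big).\tag{2.5}$$

Let $G_K(x)=K^2e^{-K|x|}/(4\pi|x|)$ be the kernel of $(1+p^2/K^2)^{-1}$. We decompose
$$q_S=Z-\operatorname{div}Y,\qquad Z=G_K*q_S,\qquad Y=K^{-2}\nabla G_K*q_S .$$
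Part (a) below is a magnetic variant of [FS, Lemma 10]. Part (c) applies the commutator idea of Lieb and Yamazaki [LY] to photon pairs.

**Lemma 1.** Let $K>0$, and consider one of two cases:

- (I) $S$ is the ball and $\mathsf D=p$.
- (II) $S=\{K<|k|\le\Lambda\}$ and $\mathsf D=p-A_\Lambda(x)-(a-a_S)(x)$.

Let $u\in H^1(\mathbb R^3;\mathcal K)$ have level $\ell$, and put $r=\ell/K$. Then:

(a) $\|a_S^-(x+y)u\|\le C\sqrt r\,(\|\mathsf Du\|+K\|u\|)$ for all $y$. In case (II) the term $K\|u\|$ is absent.

(b) $\|Zu\|\le CrK^2\|u\|$.

(c) $|\langle u,(\operatorname{div}Y)u\rangle|\le C\|\mathsf Du\|\big(r\|\mathsf Du\|+\sqrt{\lambda\ell}\,\|u\|\big)$.

*Proof.* The components of $\mathsf D-p$ are symmetric operators on $\mathcal K$. Hence $\big|\nabla\|u(x)\|\big|\le\|\mathsf Du(x)\|$, and Hardy's inequality gives
$$\int|x-x'|^{-2}\|u(x)\|^2dx\le4\|\mathsf Du\|^2\quad\text{for all }x'.\tag{2.6}$$
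In both cases $\mathsf D$ commutes with $E_S$ and with the annihilation operators $c_m(s)$.

Let $\theta\in\dot H^1(\mathbb R^3)$, and write $\int\theta(s)e^{isx}c_m(s)\,ds=\int\check\theta(x-x')\check c_m(x')\,dx'$. Apply Cauchy–Schwarz with weight $|x-x'|$, then (2.6) to $\check c_m(x')u$, and finally Plancherel and (2.3):
$$\Big\|\int\theta(s)e^{isx}c_m(s)u\,ds\Big\|^2\le\|\nabla\theta\|_2^2\iint\frac{\|\check c_m(x')u(x)\|^2}{|x-x'|^2}dx\,dx'\le C\|\nabla\theta\|_2^2\,\ell^m\|\mathsf Du\|^2.\tag{2.7}$$

For (a), treat the modes $|s|>K$ by (2.7) with $\theta=1/\max(|s|,K)$, for which $\|\nabla\theta\|_2^2=4\pi/K$. By Cauchy–Schwarz and (2.3), the modes $|s|\le K$ contribute at most $C\sqrt{K\ell}\|u\|$.

For (b), use Cauchy–Schwarz, (2.3) and $\big\|K^2|s|^{-1/2}(s^2+K^2)^{-1}\big\|_2=CK$.

For (c), take $\theta=is_j|s|^{-1/2}(s^2+K^2)^{-1}$. Then $\|\nabla\theta\|_2=C/K$, so $\|Yu\|\le Cr\|\mathsf Du\|$. The two-photon kernel of $Y(x)$ is bounded by $CN^{-1}(|k||k'|)^{-1/2}|k+k'|^{-1}$. Normal ordering $YY^*$ produces a single and a double contraction. By (2.2), they are bounded by $CN^{-2}\Lambda H_f$ and $CN^{-2}\Lambda^2$ respectively. Thus
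$$\|Y^*u\|^2\le\|Yu\|^2+C\lambda\ell\|u\|^2.$$
Since $\operatorname{div}Y=i\sum_j[\mathsf D_j,Y_j]$, part (c) follows. ∎

Because $\operatorname{div}a_S^-=0$, we have $|\langle u,a_S\cdot\mathsf Du\rangle|\le2\|a_S^-u\|\|\mathsf Du\|$. Take case (I) with $K=\ell/r$ and $r$ small. For $u$ of level $\ell$ and any $\varepsilon>0$, we obtain
$$\|a^-u\|^2+|\langle u,a\cdot pu\rangle|+|\langle u,{:}a^2{:}\,u\rangle|\le\varepsilon\|pu\|^2+C_\varepsilon\ell^2\|u\|^2.\tag{2.8}$$

The next lemma is a case of the standard lower bound for quadratic Hamiltonians; compare [NNS].

**Lemma 2.** For $0\le\rho\in L^1\cap L^2$ and $\varepsilon>0$,
$$N\int\rho\,\big(2a_S^+\cdot a_S^-\pm(q_S+q_S^*)\big)\ge-\varepsilon H_f-\frac C\varepsilon\iint_{S\times S}\frac{|\hat\rho(k-k')|^2}{|k|^2|k'|}dk\,dk'.$$

*Proof.* Write $N\int\rho\,a_S^+\cdot a_S^-=d\Gamma(V)$. The operator $V\ge0$ is trace class, with kernel bounded by $C|\hat\rho(k-k')|(|k||k'|)^{-1/2}$. It is real for the conjugation $f(k)\mapsto\overline{f(-k)}$. In a real orthonormal basis $(e_m)$ of the modes in $S$, we have $N\int\rho\,q_S=\sum_mb(e_m)b(Ve_m)$.

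Let $X=\varepsilon|k|+2V+\delta$ with $\delta>0$. For $\xi$ with finitely many photons, expand
$$\sum_m\big\|\big(b(X^{1/2}e_m)\pm b^*(2VX^{-1/2}e_m)\big)\xi\big\|^2\ge0.$$
This gives
$$d\Gamma(X+4VX^{-1}V)\pm2N\int\rho\,(q_S+q_S^*)+4\operatorname{Tr}VX^{-1}V\ge0.$$
Now use $4VX^{-1}V\le2V$ and $\operatorname{Tr}VX^{-1}V\le\varepsilon^{-1}\operatorname{Tr}V|k|^{-1}V$. Let $\delta\to0$ and extend by density. ∎

For the ball, (2.1) bounds the double integral by $C\|\rho\|^2_{L^1\cap L^2}\log\Lambda$. Therefore
$$\int\rho\,{:}a^2{:}\;\ge-\varepsilon E-C\varepsilon^{-1}\|\rho\|_{L^1\cap L^2}^2\,\eta\qquad(\rho\ge0).\tag{2.9}$$
By (2.4), $\int\rho\,a^+\cdot a^-\le C\|\rho\|_{3/2}E$, so the other sign in Lemma 2 gives an upper bound. Splitting a complex $\rho$ into four nonnegative parts, we get
$$\big|\big\langle\xi',\big({\textstyle\int}\rho\,{:}a^2{:}\big)\xi\big\rangle\big|\le C\|\rho\|_{L^1\cap L^2}\|(E+\eta)^{1/2}\xi'\|\,\|(E+\eta)^{1/2}\xi\|.\tag{2.10}$$

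**Lemma 3.** Let $\xi\in\mathcal K$ have level $\ell$, let $\mu\ge\ell$, and let $u\in H^1(\mathbb R^3;\mathcal K)$. If $\|F\|_2\le1$ and $\|f\|_{H^1}\le1$, then
$$|\langle u,a\cdot F\xi\rangle|+|\langle u,{:}a^2{:}\,f\xi\rangle|\le C\big(\|u\|+\mu^{-1}\|pu\|\big)\big(\sqrt\mu\,\|E^{1/2}\xi\|+\mu\sqrt\eta\,\|\xi\|\big).$$

*Proof.* Put $[g]=\iint G_\mu(x-y)\langle g(x),g(y)\rangle\,dx\,dy$. By duality, it suffices to prove
$$[g]\le C\big(\mu\|E^{1/2}\xi\|^2+\mu^2\eta\|\xi\|^2\big)$$
for $g=a^\pm\cdot F\xi$, $fq\xi$, $fa^+\cdot a^-\xi$ and $fq^*\xi$.

By Fourier transformation and rearrangement, convolution with $G_\mu\Gamma_{ij}$ has $L^2$ operator norm at most
$$\gamma_1=CN^{-1}\mu^2\log(1+\Lambda/\mu)\le C\min(\mu,\mu^2\eta).$$
By (2.2) and $|k|^{-1}\le\Lambda|k|^{-2}$, convolution with $G_\mu\Gamma_{ij}^2$ has norm at most $C\mu^2\lambda^2$.

Normal ordering, Young's inequality, $\|G_\mu\|_{3/2}=C\mu$ and (2.4) give
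$$[a^\pm\cdot F\xi]\le C\mu\big\||F|\,\|a^-\xi\|\big\|_{3/2}^2+C\gamma_1\|\xi\|^2\le C\mu\|E^{1/2}\xi\|^2+C\mu^2\eta\|\xi\|^2.$$

For the quadratic terms we use the following identities, with repeated indices summed:
$$\langle a^+\!\cdot a^-(x)\xi,a^+\!\cdot a^-(y)\xi\rangle=\sum_{i,j}\|a_i^-(x)a_j^-(y)\xi\|^2+\Gamma_{ij}(x-y)\langle a_i^-(x)\xi,a_j^-(y)\xi\rangle,$$
$$q(x)q^*(y)=q^*(y)q(x)+4\Gamma_{ij}(x-y)a_j^+(y)a_i^-(x)+2\sum_{i,j}\Gamma_{ij}(x-y)^2.$$
By Hölder's inequality, (2.4) and $\|G_\mu\|_1=1$, the contributions to $[g]$ are bounded as follows.

- Terms without $\Gamma$, including $[fq\xi]$, are at most $C\|f\|_6^2\|E\xi\|^2\le C\mu\|E^{1/2}\xi\|^2$.
- Terms with one $\Gamma$ are at most $C\gamma_1\|f\|_3^2\|E^{1/2}\xi\|^2\le C\mu\|E^{1/2}\xi\|^2$.
- The term with two factors $\Gamma$ is at most $C\mu^2\lambda^2\|\xi\|^2$. ∎

## 3. Stability after subtracting the vacuum energy

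**Proposition 4.** For every $\varepsilon>0$ there is $\lambda_\varepsilon>0$ with the following property. If $\lambda\le\lambda_\varepsilon$, then for every $\ell\ge1$ and every normalized $\Phi\in D(\mathcal T^{1/2})$ of level $\ell$,
$$\sum_{j=1}^N\big\langle\Phi,\big[(p_j-A_\Lambda(x_j)-a(x_j))^2-z\big]\Phi\big\rangle\ge-\varepsilon\ell N.$$

*Proof.* Let $K=\delta\sqrt{\ell N}$, with $\delta\in(0,1)$ to be chosen. The modes $|k|\le K$ contribute at most $CK^2=C\delta^2\ell N$ to $Nz$. For small $\delta$, this proves the claim if $K\ge\Lambda$.

If $K<\Lambda$, we use case (II) of Lemma 1. The key point is that
$$r=\frac\ell K=\frac K{\delta^2N}\le\frac\lambda{\delta^2}$$
is small uniformly in $\ell$. We may assume $r\le1$.

Let $\mathsf T=\sum_j\|\mathsf D_j\Phi\|^2$. We have the identity
$$\begin{aligned}(p-A_\Lambda-a)^2-z={}&\mathsf D^2-(z-z_S)-2a_S\cdot\mathsf D+2a_S^+\cdot a_S^--2G_K*(a_S^+\cdot a_S^-)\\&-\operatorname{div}(Y+Y^*)+G_K*{:}a_S^2{:}\,.\end{aligned}$$
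By Lemma 1(a),(c), the sum in the proposition is at least
$$\big(\tfrac34-C\sqrt r\big)\mathsf T-C(\delta^2+\lambda)\ell N+\Big\langle\Phi,N\!\int\rho\,{:}a_S^2{:}\,\Phi\Big\rangle,\qquad\rho=\frac1N\sum_jG_K(\cdot-x_j)\ge0.$$

Apply Lemma 2 for each fixed particle configuration. On the shell, its double integral is at most $C(\Lambda/K)\|\rho\|_2^2$. Moreover,
$$G_K*G_K(x)=\frac{K^3}{8\pi}e^{-K|x|}\le C\min(K^3,K|x|^{-2}).$$
Hence (2.6) gives
$$\langle\Phi,\|\rho\|_2^2\Phi\rangle\le\frac{CK^3}N+\frac{CK}{N^2}\sum_{i\ne j}\langle\Phi,|x_i-x_j|^{-2}\Phi\rangle\le\frac{CK}N(K^2+\mathsf T).$$
The term containing $\rho$ is therefore at least $-\delta\ell N-C\delta^{-1}\lambda(K^2+\mathsf T)$.

In total we obtain the lower bound
$$\big(\tfrac34-C\sqrt\lambda/\delta\big)\mathsf T-C(\delta+\lambda)\ell N.$$
Choose first $\delta$ and then $\lambda_\varepsilon$ small. ∎

## 4. Proof of Theorem 1

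### 4.1. The relative energy

The regularity of $\alpha$ implies that $\Phi_t$ is continuous in $\mathcal D$ and continuously differentiable in the Hilbert space. By (1.1), $i\dot\Phi_t=\mathcal G\Phi_t$, where, up to a real scalar,
$$\mathcal G=\sum_j(p_j-A_\Lambda(x_j)-a(x_j))^2+\frac1N\sum_{i<j}v_{ij}+H_f+\sqrt N\phi(g[J]).$$

For a one-particle operator $X$, possibly containing field operators, let $X^\circ=X-\langle\psi,X\psi\rangle$. The expectation is taken in the particle variable only. Define
$$\begin{gathered}D=p-A_\Lambda,\qquad L=-2a\cdot D,\qquad R=D^2-(p-A)^2-U/N,\\ J_\Lambda=2\operatorname{Re}(\bar\psi D\psi),\qquad\zeta=g[J]-\chi(k/\Lambda)g[J_\Lambda],\\ w(x,y)=v(x-y)-U(x)-U(y)+\langle\psi,U\psi\rangle.\end{gathered}$$
Then $\langle\psi,L\psi\rangle=-\int J_\Lambda\cdot a$ and $P_1w_{12}P_1=P_2w_{12}P_2=0$.

For a constant $\kappa\ge1$, fixed in Section 4.3, put
$$\mathcal E_1=\frac1N\sum_j\big[Q(h+\kappa)Q+R^\circ+L^\circ+{:}a^2{:}\big]_j+\frac1{N^2}\sum_{i<j}w_{ij}+\frac34E,$$
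$$\mathcal E=\mathcal E_1+\tfrac14E+N^{-1/2}\phi(\zeta),\qquad B=h-QhQ+\kappa P.$$
Substitution shows that $\mathcal G=N\mathcal E+\sum_jB_j$ up to a real scalar. Since $h\psi\in H^1$, the operator $B$ is a sum of three terms $|f\rangle\langle g|$ with $f,g$ bounded in $H^1$.

Define the derivation $\mathfrak dX=\dot X+i[\sum_jB_j,X]$. Then
$$\frac d{dt}\langle\Phi_t,\mathcal E\Phi_t\rangle=\langle\Phi_t,(\mathfrak d\mathcal E)\Phi_t\rangle.\tag{4.1}$$
Indeed, $\mathcal E(t)$ is strongly continuous on $\mathcal D$ and is $C^1$ as a form on $D((\mathcal T+H_f)^{1/2})$. The increment of the expectation between times $t$ and $s$ equals
$$\langle\Phi_s,(\mathcal E(s)-\mathcal E(t))\Phi_t\rangle+\langle\mathcal E(s)\Phi_s,\Phi_s-\Phi_t\rangle+\langle\Phi_s-\Phi_t,\mathcal E(t)\Phi_t\rangle.$$
Divide by $s-t$ and let $s\to t$. The part $N\mathcal E$ of $\mathcal G$ and the scalar cancel, which leaves (4.1).

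Since $B\psi=i\dot\psi+\kappa\psi$, we have $\mathfrak dP=\mathfrak dQ=0$ and $\mathfrak d(X^\circ)=(\mathfrak dX)^\circ$. Thus $\mathfrak d\mathcal E=\mathfrak d\mathcal E_1+N^{-1/2}\phi(\dot\zeta)$, with
$$\mathfrak d\mathcal E_1=\frac1N\sum_j\big[Q(\mathfrak dh)Q+(\mathfrak dR)^\circ+(\mathfrak dL)^\circ+i[B,{:}a^2{:}]\big]_j+\frac1{N^2}\sum_{i<j}\mathfrak dw_{ij}.\tag{4.2}$$

We record the bounds supplied by the classical solution.

- The functions $\psi,\nabla\psi,A,\dot A,A_\Lambda,\dot A_\Lambda,U,\dot U$ are bounded in $L^\infty$.
- The currents $J,\dot J$ are bounded in $L^2$.
- We have $\|A-A_\Lambda\|_{H^2}+\|\dot A-\dot A_\Lambda\|_{H^1}\le C/\Lambda$.

Consequently, for $X=R$ and $X=\mathfrak dR$,
$$\|X\|_{H^1\to L^2}\le C,\qquad\|X\psi\|\le C\sqrt\eta.\tag{4.3}$$
Also, $J_\Lambda-J=2(A-A_\Lambda)|\psi|^2$ and its time derivative are $O(1/\Lambda)$ in $L^{6/5}\subset\dot H^{-1}$. Hence $\||k|^{-1/2}\zeta\|+\||k|^{-1/2}\dot\zeta\|\le C/\Lambda$, and
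$$\pm N^{-1/2}\phi(\zeta)\le\tfrac14E+C\eta,\qquad\pm N^{-1/2}\phi(\dot\zeta)\le\tfrac14E+C\eta.\tag{4.4}$$

### 4.2. Estimates at a fixed level

Let $\Phi\in D(\mathcal T^{1/2})$ be symmetric, normalized and of level $\ell$. Write $\langle X\rangle=\langle\Phi,X\Phi\rangle$ and
$$u=Q_1\Phi,\qquad n=\|u\|^2,\qquad\tau=\|p_1u\|^2,\qquad\mathfrak e=\langle E\rangle.$$

**Lemma 5.** The following hold for $t\in[0,T]$. The constants in (i) and (ii) do not depend on $\kappa$.

(i) $\langle\mathcal E_1\rangle\ge\tau/4+\mathfrak e/2+(\kappa-C_\ell)n-C_\ell\eta$.

(ii) There are $\ell_0\ge4$ and $c,\lambda_1>0$ such that, if $\lambda\le\lambda_1$, $\ell\ge\ell_0$ and $\mathfrak e\ge\ell/8$, then $\langle\mathcal E_1\rangle\ge c\tau/\ell+\mathfrak e/4+n$.

(iii) $|\langle\mathfrak d\mathcal E_1\rangle|\le C\mathfrak m$, where $\mathfrak m=\tau/\ell+\ell n+\mathfrak e+\ell\eta$.

(iv) $|\langle\mathcal E_1\rangle|\le C(\tau+\ell^2n+\mathfrak e+\ell\eta)$.

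*Proof.* **Preliminary bounds.** Let $\xi_g=\langle g|_1\Phi$ and $\xi=\xi_\psi$, so that $\Phi=\psi\xi+u$. For any one-particle operator $X$,
$$\langle X_1^\circ\rangle=\langle u,X_1\Phi\rangle+\langle\psi\xi,X_1u\rangle-\langle u,\langle\psi,X\psi\rangle u\rangle.\tag{4.5}$$
With (4.3), this gives
$$|\langle X_1^\circ\rangle|\le C\sqrt n(\sqrt n+\sqrt\tau+\sqrt\eta)\qquad(X=R,\ \mathfrak dR).\tag{4.6}$$

Let $F,g$ be bounded in $L^2$ and $f$ in $H^1$. Lemma 3 bounds the *mixed terms* by
$$|\langle u,a\cdot F\xi_g\rangle|+|\langle u,{:}a^2{:}\,f\xi_g\rangle|\le C(\sqrt n+\sqrt\tau/\mu)(\sqrt{\mu\mathfrak e}+\mu\sqrt\eta).$$
Taking $\mu=\ell$, or $\mu$ large, shows that they are at most
$$C\mathfrak m\qquad\text{and}\qquad\varepsilon(\tau+\mathfrak e)+C_{\varepsilon,\ell}(n+\eta),\tag{4.7}$$
respectively.

Next let $\omega$ be a bounded self-adjoint two-body operator with $P_1\omega P_1=P_2\omega P_2=0$. Then
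$$|\langle\omega_{12}\rangle|\le C\|\omega\|(n+1/N).\tag{4.8}$$
To see this, insert $P+Q$ for both particles on both sides. Blocks with a $Q$ on each side are bounded by $\|\omega\|n$. The only other nonzero blocks are $Q_1Q_2\omega P_1P_2$ and its adjoint. As in [KP], symmetry gives
$$\langle Q_1Q_2\omega_{12}P_1P_2\rangle=\Big\langle u,\frac1{N-1}\sum_{j\ge2}Q_j\omega_{1j}P_1P_j\Phi\Big\rangle.$$
The average has squared norm at most $\|\omega\|^2(n+1/(N-1))$, because in each off-diagonal term one $Q$ can be commuted onto each copy of $\Phi$. This proves (4.8).

By Hardy's inequality, $v_{12}P_1$ and $v_{12}B_1$ are bounded. Since also $\mathfrak dP=0$, the bound (4.8) applies to $w-Q_1Q_2vQ_1Q_2$ and to $\mathfrak dw$. Moreover,
$$0\le\langle Q_1Q_2vQ_1Q_2\rangle\le C\sqrt{n\tau}.$$

**Proof of (i) and (iv).** We have $\tau/2-Cn\le\langle u,hu\rangle\le C(\tau+n)$, and
$$\begin{aligned}\langle(L^\circ+{:}a^2{:})_1\rangle={}&\langle u,(L+{:}a^2{:})u\rangle+2\operatorname{Re}\langle u,(L+{:}a^2{:})\psi\xi\rangle\\&+\big\langle u,\big({\textstyle\int}J_\Lambda\cdot a\big)u\big\rangle+\big\langle\xi,\big({\textstyle\int}|\psi|^2\,{:}a^2{:}\big)\xi\big\rangle.\end{aligned}$$
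The four terms on the right are estimated as follows.

- The first is at most $\varepsilon\tau+C_\varepsilon\ell^2n$ in modulus, by (2.8).
- The second is a mixed term.
- The third is at most $C\sqrt n(\sqrt{\mathfrak e}+\sqrt\eta)$ in modulus, by (2.5).
- The fourth lies between $-\varepsilon\mathfrak e-C_\varepsilon\eta$ and $C(\mathfrak e+\eta)$, by (2.9) and (2.10).

Together with (4.6)–(4.8), these bounds give (i) and (iv).

**Proof of (ii).** Let $\mathfrak k=\langle(D^2+L+{:}a^2{:})_1\rangle$. The operator $QhQ+R^\circ-D^2$ is bounded, and $w\ge-C$. By (2.5),
$$\langle\mathcal E_1\rangle\ge\mathfrak k+\big\langle{\textstyle\int}J_\Lambda\cdot a\big\rangle+\tfrac34\mathfrak e+\kappa n-C\ge\mathfrak k+\tfrac12\mathfrak e+n-C.$$
For small $\lambda$, Proposition 4 gives $\mathfrak k\ge-\ell/128$. Estimate (2.8) gives $\mathfrak k\ge\tau/4-C_1\ell^2$ with $C_1\ge1$. Take the convex combination with weight $1/(128C_1\ell)$ on the second bound:
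$$\mathfrak k\ge c\tau/\ell-\ell/64\ge c\tau/\ell-\mathfrak e/8.$$
For $\ell_0$ large we also have $C\le\mathfrak e/8$. This proves (ii).

**Proof of (iii).** We go through (4.2), using $\sqrt{n\tau}\le\mathfrak m$. The terms containing $\mathfrak dR$ and $\mathfrak dw$ are covered by (4.6) and (4.8). Both $\dot h$ and $Bh$ are bounded from $H^1$ to $L^2$, so $|\langle u,(\mathfrak dh)u\rangle|\le C(n+\sqrt{n\tau})$.

Next, $\mathfrak dL=2a\cdot\dot A_\Lambda+i[B,L]$. Apply (4.5) to $X=a\cdot\dot A_\Lambda$. By (2.8),
$$|\langle u,Xu\rangle|\le C\sqrt n\,\|a^-u\|\le C(\sqrt{n\tau}+\ell n).$$
The terms $\langle u,X\psi\xi\rangle$ and its conjugate are mixed terms. The last term of (4.5) is at most $C\sqrt n(\sqrt{\mathfrak e}+\sqrt\eta)$, by (2.5).

The operator $LB$ is a sum of terms $X=a\cdot|F\rangle\langle g|$ with $F=-2Df$ bounded in $L^2$, and $BL$ is its adjoint. For such $X$, the first term of (4.5) is a mixed term. The other two contain the smeared field $\int\bar\psi F\cdot a$ and a factor $u$. By (2.5), they are at most $C\sqrt n(\sqrt{\mathfrak e}+\sqrt\eta)$.

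Finally, the expectation of $[B,{:}a^2{:}]$ is a sum of terms of the following form and their conjugates:
$$\langle\Phi,{:}a^2{:}\,f\xi_g\rangle=\langle u,{:}a^2{:}\,f\xi_g\rangle+\big\langle\xi,\big({\textstyle\int}\bar\psi f\,{:}a^2{:}\big)\xi_g\big\rangle.$$
They are at most $C\mathfrak m$ by (4.7) and (2.10). ∎

### 4.3. Gluing the levels

Fix $\kappa=1+C_{4\ell_0}$, with $C_\ell$ from Lemma 5(i). Now let $\Phi\in\mathcal D$ be any normalized vector. The forms $\mathcal E_1$ and $\mathfrak d\mathcal E_1$ change $E$ by at most $2\lambda$, and $\mathcal M$ commutes with $E$.

**Lower bound.** We localize in $E$, in the way that [LNSS] localizes in the particle number. Choose real Lipschitz functions $F_\nu$, $\nu\ge0$, on $[0,\infty)$ such that:

- $\sum_\nu F_\nu^2=1$ and $\sum_\nu F_\nu'(s)^2\le C/s^2$;
- $F_0=1$ on $[0,\ell_0]$ and $\operatorname{supp}F_0\subset[0,2\ell_0]$;
- $\operatorname{supp}F_\nu\subset[2^{\nu-1}\ell_0,2^{\nu+1}\ell_0]$ for $\nu\ge1$.

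Put $\Pi_m=1(2\lambda m\le E<2\lambda(m+1))$ and $\Phi^\nu=\sum_mF_\nu(2\lambda m)\Pi_m\Phi$. Since $\mathcal E_1$ is tridiagonal with respect to $(\Pi_m)$,
$$\langle\mathcal E_1\rangle=\sum_\nu\langle\Phi^\nu,\mathcal E_1\Phi^\nu\rangle+\sum_md_m\operatorname{Re}\langle\Pi_m\Phi,\mathcal E_1\Pi_{m+1}\Phi\rangle,\tag{4.9}$$
where $d_m=\sum_\nu\big(F_\nu(2\lambda(m+1))-F_\nu(2\lambda m)\big)^2$.

Apply Lemma 5(i) to $\Phi^0$ with $\ell=4\ell_0$. For $\nu\ge1$, apply Lemma 5(ii) to $\Phi^\nu$ with $\ell=2^{\nu+2}\ell_0$; this vector is supported in $\ell/8\le E\le\ell$. It follows that the first sum in (4.9) is at least $c\langle\mathcal M\rangle-C\eta$.

The coefficient $d_m$ vanishes unless $2\lambda(m+1)>\ell_0$. In that case $d_m\le C\lambda^2/\ell_m^2$, where $\ell_m=2\lambda(m+2)$. Only $L^\circ+{:}a^2{:}$ contributes to the off-diagonal elements. By (2.8), (2.5) and polarization, the second sum in (4.9) is bounded in modulus by
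$$C\lambda^2\sum_{m:\,d_m\ne0}\Big(\ell_m^{-2}\|p_1(\Pi_m+\Pi_{m+1})\Phi\|^2+\|(\Pi_m+\Pi_{m+1})\Phi\|^2\Big)\le C\lambda^2(\langle\mathcal M\rangle+1).$$
Here we used $p^2\le2Qp^2Q+C$. Since $\lambda^2\le\eta$, for $\lambda\le\lambda_0$ small and with (4.4) we conclude
$$\langle\mathcal E\rangle\ge c\langle\mathcal M\rangle-C\eta.\tag{4.10}$$

**Upper bounds.** Let $\Delta_0=1(E<2)$ and $\Delta_\nu=1(2^\nu\le E<2^{\nu+1})$ for $\nu\ge1$. For $X=\mathcal E_1$ or $X=\mathfrak d\mathcal E_1$, tridiagonality gives
$$X=\sum_{\nu\ge0}(\Delta_\nu+\Delta_{\nu+1})X(\Delta_\nu+\Delta_{\nu+1})-\sum_{\nu\ge1}\Delta_\nu X\Delta_\nu.$$
Apply Lemma 5(iii),(iv) to each term with $\ell=2^{\nu+2}$. For $\nu=0$ the level is $4$. For $\nu\ge1$ we have $E\ge\ell/4$ on the subspace, so $\ell n+\ell\eta\le C\mathfrak e$ and $\ell^2n\le C\langle E^2\rangle$ there. Summing and using (4.4), we obtain
$$|\langle\mathfrak d\mathcal E\rangle|\le C(\langle\mathcal M\rangle+\eta),\qquad\langle\mathcal E\rangle\le C\big(\langle Q_1(1+p_1^2)Q_1+E+E^2\rangle+\eta\big).\tag{4.11}$$

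**Conclusion.** Let $\mathcal Y(t)=\langle\Phi_t,\mathcal E(t)\Phi_t\rangle+C_0\eta$ with $C_0$ large. By (4.1), (4.10) and (4.11),
$$\mathcal Y\ge c(\beta+\eta),\qquad|\dot{\mathcal Y}|\le C\mathcal Y,\qquad\mathcal Y(0)\le C(\tilde\beta_0+\eta).$$
Gronwall's lemma proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $\Lambda\ge\sqrt N$, and $\lambda$ may be large. We test the evolution against a state in which one particle has recoiled by emitting two hard photons. We use
$$W_t^*HW_t=\sum_jX_j+\frac1N\sum_{i<j}v_{ij}+H_f+\sqrt N\phi(|k|\alpha_t)+N\||k|^{1/2}\alpha_t\|^2,\tag{5.1}$$
where
$$X=p^2+{:}a^2{:}+z+X^\flat,\qquad X^\flat=-2(a+A_\Lambda)\cdot p+2a\cdot A_\Lambda+A_\Lambda^2.$$

**Step 1: energy variance.** We claim that there is a real number $\mathsf E=O(\Lambda^2)$ such that
$$\|(H-\mathsf E)\Psi_t\|\le C\Lambda^2/\sqrt N\quad\text{for all }t.\tag{5.2}$$
The left side is conserved, so it suffices to apply (5.1) at $t=0$ to $\Phi_0=\psi_0^{\otimes N}\otimes\Omega$.

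- The vectors $Q_jX_j\Phi_0$ are mutually orthogonal and have norm $O(\Lambda^2/N)$.
- The vector $\sum_jP_jX_j\Phi_0$ is an $O(\Lambda^2)$ multiple of $\Phi_0$, plus $-N(\int J_\Lambda\cdot a^+)\Phi_0$, plus $N(\int|\psi_0|^2q^*)\Phi_0$. The last two have norms $O(\sqrt N)$ and $O(\sqrt\Lambda)$, by (2.5) and (2.1).
- The vectors $w_{ij}\Phi_0$ are mutually orthogonal, as are the vectors $U_j^\circ\Phi_0$. So the Coulomb term gives an $O(N)$ multiple of $\Phi_0$ plus a vector of norm $O(\sqrt N)$.
- The linear field term has norm $O(\sqrt N)$.

Since $\sqrt N+\sqrt\Lambda\le C\Lambda^2/\sqrt N$, this proves (5.2).

**Step 2: consequences of small $\beta$.** Fix $t\in[0,T]$ and $s=\sigma\Lambda^{-2}$ with $0<\sigma\le1$. Define $y>0$ by
$$y^2=\frac{1+\lambda}{\lambda^2}\big(\beta(t)+\beta(t+s)\big)+\frac N{\Lambda^2}.$$
We will show that $y$ is bounded below by a positive constant, so we may assume $y\le1$.

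Put $\tilde H=W_t^*(H-\mathsf E)W_t$, $\Phi=\Phi_t$ and $\Phi'=e^{-is\tilde H}\Phi$. Let $\mathsf S=\prod_j1(|p_j|\le\Lambda/20)$. A union bound, the splitting $1=P_1+Q_1$ and $\psi\in H^2$ give
$$\|(1+E)^{-1/2}(1-\mathsf S)\Phi\|^2\le CN\Big(\frac{\beta(t)}{\Lambda^2}+\frac1{\Lambda^4}\Big)\le\frac{Cy^2}{N(1+\lambda)}.\tag{5.3}$$
The final bound also holds for $\Phi'$. Indeed, $\Phi'$ equals $W_t^*W_{t+s}\Phi_{t+s}$ up to a phase. Conjugation by $W_t^*W_{t+s}$ changes the form $1+E$, and hence its inverse, by at most a constant factor.

We also have
$$\|p_11(H_f\le4\Lambda)\Phi\|^2\le C\big(1+(1+\lambda)\beta(t)\big)\le Cy^2\Lambda^2/N.\tag{5.4}$$
Let
$$\Xi=1(\mathcal T\le\Lambda^2/400)\,1(H_f\le\Lambda/20)\,\Phi.$$
Then $\mathsf S\Xi=\Xi$. Markov's inequality and (5.4) give $\|\Phi-\Xi\|\le Cy$.

**Step 3: the test vector.** Define
$$\Theta_j=N\Lambda^{-2}\,1(|p_j|>\Lambda/4)\,{:}a(x_j)^2{:}\,\Xi,\qquad\Theta=N^{-1/2}\sum_j\Theta_j.$$
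On $\{H_f\le5\Lambda\}$, the operators $a^\pm(x)$ have norm at most $C\Lambda/\sqrt N$. Hence $\|\Theta_j\|\le C$. The $\Theta_j$ have disjoint supports in the particle momenta, so $\|\Theta\|\le C$.

The vector $\Theta$ is symmetric, satisfies $\mathsf S\Theta=0$, and is supported in $\{\mathcal T\le5\Lambda^2,\ H_f\le3\Lambda\}$. In particular $\sum_j\|p_j\Theta\|\le C\sqrt N\Lambda$. Estimating (5.1) term by term, with Hardy's inequality for $v$, gives
$$\|\tilde H\Theta\|\le C\Lambda^2,\qquad\|(1+E)^{1/2}\tilde H\Theta\|\le C\sqrt{1+\lambda}\,\Lambda^2.$$
For the linear field term we used $|k|^{1/2}\alpha_t,\ |k|^{3/2}\alpha_t\in\mathfrak h$. Together with (5.3), this yields
$$|\langle\Theta,\Phi\rangle|+|\langle\Theta,\Phi'\rangle|\le\frac{Cy}{\sqrt N},\qquad|\langle\tilde H\Theta,(1-\mathsf S)\Phi\rangle|\le\frac{Cy\Lambda^2}{\sqrt N}.\tag{5.5}$$

We next show that $\|\Theta_1\|\ge c\|\Xi\|$. Let $\mathfrak B$ be a ball of radius $\Lambda/20$ whose centre has modulus $\Lambda/4$. The vector $\Xi$ has no photons in $\mathfrak B$, and $\chi(k/\Lambda)=1$ there. The component of ${:}a(x_1)^2{:}\,\Xi$ with two photons in $\mathfrak B$ therefore has squared norm
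$$\frac c{N^2}\iint_{\mathfrak B^2}\frac{\operatorname{tr}(\mathbb P(k)\mathbb P(k'))}{|k||k'|}dk\,dk'\;\|\Xi\|^2\ge\frac{c'\Lambda^4}{N^2}\|\Xi\|^2.$$
On this component $|p_1|\ge2\Lambda/5-\Lambda/20>\Lambda/4$. This proves the claim.

**Step 4: the transition amplitude.** By symmetry, $\langle\tilde H\Theta,\mathsf S\Phi\rangle=\sqrt N\langle\Theta_1,\tilde H\mathsf S\Phi\rangle$.

Terms of $\tilde H$ that commute with $p_1$ contribute zero. So does $v_{1j}$: it conserves $p_1+p_j$, whose modulus exceeds $\Lambda/5$ on $\Theta_1$ and is at most $\Lambda/10$ on $\mathsf S\Phi$. By (5.4) and $1\le y\Lambda/\sqrt N$,
$$|\langle\Theta_1,X_1^\flat\mathsf S\Phi\rangle|\le Cy\Lambda^2/N.$$
The remaining term is
$$\langle\Theta_1,{:}a(x_1)^2{:}\,\mathsf S\Phi\rangle=\frac{\Lambda^2}N\big(\|\Theta_1\|^2+O(\|\Phi-\Xi\|)\big).$$
With (5.5), we obtain
$$|\langle\Theta,\tilde H\Phi\rangle|\ge(c-Cy)\Lambda^2/\sqrt N.$$

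The spectral theorem gives
$$|\langle\Theta,\Phi'-\Phi+is\tilde H\Phi\rangle|\le\tfrac12s^2\|\tilde H\Theta\|\,\|\tilde H\Phi\|.$$
Inserting (5.2), (5.5) and the lower bound on the amplitude, we find
$$\sigma(c-Cy)\le Cy+C\sigma^2,$$
with constants independent of $\sigma$. For a small fixed $\sigma$, this forces $y\ge c_1>0$.

Finally, choose $M\ge1$ with $M^{-2}\le c_1^2/2$. For $\Lambda\ge M\sqrt N$, the definition of $y$ gives
$$\beta(t)+\beta(t+s)\ge\frac{c_1^2\lambda^2}{2(1+\lambda)}.\qquad∎$$

## References

[AF] Z. Ammari, M. Falconi, Bohr's correspondence principle for the renormalized Nelson model, *SIAM J. Math. Anal.* 49 (2017).

[AFH] Z. Ammari, M. Falconi, F. Hiroshima, Towards a derivation of classical electrodynamics of charges and fields from QED, arXiv:2202.05015.

[FL] M. Falconi, N. Leopold, Derivation of the Maxwell–Schrödinger equations: a note on the infrared sector of the radiation field, arXiv:2203.16368.

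[FLLM] M. Falconi, J. Lampart, N. Leopold, D. Mitrouskas, Renormalized Bogoliubov theory for the Nelson model, arXiv:2305.06722.

[FS] R. L. Frank, B. Schlein, Dynamics of a strongly coupled polaron, *Lett. Math. Phys.* 104 (2014).

[H] F. Hiroshima, Self-adjointness of the Pauli–Fierz Hamiltonian for arbitrary values of coupling constants, *Ann. Henri Poincaré* 3 (2002).

[HH] D. Hasler, I. Herbst, On the self-adjointness and domain of Pauli–Fierz type Hamiltonians, *Rev. Math. Phys.* 20 (2008).

[JL] L. Jougla, N. Leopold, Classical limit of the Pauli–Fierz dynamics, arXiv:2605.00228.

[KP] A. Knowles, P. Pickl, Mean-field dynamics: singular potentials and rate of convergence, *Comm. Math. Phys.* 298 (2010).

[L1] N. Leopold, Norm approximation for the Fröhlich dynamics in the mean-field regime, arXiv preprint (July 2022).

[L2] N. Leopold, Derivation of the Maxwell–Schrödinger and Vlasov–Maxwell equations from non-relativistic QED, arXiv:2411.07085.

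[LMS] N. Leopold, D. Mitrouskas, R. Seiringer, Derivation of the Landau–Pekar equations in a many-body mean-field limit, *Arch. Ration. Mech. Anal.* 240 (2021).

[LNS] M. Lewin, P. T. Nam, B. Schlein, Fluctuations around Hartree states in the mean-field regime, *Amer. J. Math.* 137 (2015).

[LNSS] M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, Bogoliubov spectrum of interacting Bose gases, *Comm. Pure Appl. Math.* 68 (2015).

[LP] N. Leopold, P. Pickl, Derivation of the Maxwell–Schrödinger equations from the Pauli–Fierz Hamiltonian, arXiv:1609.01545.

[LY] E. H. Lieb, K. Yamazaki, Ground-state energy and effective mass of the polaron, *Phys. Rev.* 111 (1958).

[NNS] P. T. Nam, M. Napiórkowski, J. P. Solovej, Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations, *J. Funct. Anal.* 270 (2016).

[NW] M. Nakamura, T. Wada, Global existence and uniqueness of solutions to the Maxwell–Schrödinger equations, arXiv:math/0607039.
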